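\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\em Proof. }}{\hfill $\Box$ \vspace{1em}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\SG}{{\mathbb S}}
\newcommand{\taum}{\tau_{{\rm mix}}}
\newcommand{\ep}{\epsilon}
\newcommand{\TR}{{\rm TR}}
\newcommand{\RT}{{\rm RT}}
\newcommand{\Id}{{\rm Id}}

\begin{document}

\title{The fastest way to shuffle by moving one card at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an insertion shuffle of $n$ cards, each step draws a pair of positions $(i,j)$ from a fixed distribution and moves the card in position $i$ to position $j$. The classical shuffles of this kind need order $n\log n$ steps, and so do their systematic versions, the card-cyclic-to-random shuffles with and without relabeling. We determine how fast an insertion shuffle can be. There is one that has cutoff at $2n$ steps, and for no sequence of insertion shuffles does the total variation distance tend to zero after $cn$ steps with $c<2$. We also show that order $n\log n$ steps are necessary whenever $i$ and $j$ have the same distribution, in particular for every reversible insertion shuffle.
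\end{abstract}

\noindent{\em Short title:\/ The fastest insertion shuffle}

\section{Introduction}

A recurring fact in the theory of card shuffling is that a deck of $n$ cards, handled one card at a time, takes order $n\log n$ steps to mix. The top-to-random shuffle has cutoff at $n\log n$, see Aldous and Diaconis \cite{AD}. The random-to-random shuffle has cutoff at $\frac34 n\log n$, by Subag \cite{Subag} and Bernstein and Nestoridi \cite{BN}. In both cases the coupon collector's problem accounts for the logarithm.

It is natural to try to get rid of the logarithm by choosing the cards more carefully. Pinsky \cite{Pinsky} asked whether coupon collecting is its only cause, and introduced the card-cyclic-to-random shuffle, in which the cards are reinserted in turn. Morris, Ning and Peres \cite{MNP} proved that this shuffle still takes order $n\log n$ steps. Jonasson \cite{J15} proved the same when the cards are relabeled after each round.

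Another approach keeps the steps independent and biases the choice of positions. Goel \cite{Goel} and Jonasson \cite{J06} studied the shuffle that moves the top card to one of the bottom $k$ positions, and its time reversal. Here the order is $n\log n$ for $k=\Theta(n)$ and larger for $k=o(n)$, and \cite{J06} asks whether such a bias can make the shuffle any faster. Grinberg and Lafreni\`ere \cite{GL} considered shuffles in which a card from a random position is reinserted uniformly below that position. They found a strong stationary time for these, with mean of order $n\log n$ when the position is uniform.

In this paper we optimize over all shuffles with independent, identically distributed single-card moves. Positions are numbered $1,\ldots,n$ {\em from the bottom} of the deck. The {\em move} $(i,j)$ takes out the card in position $i$ and puts it back so that it occupies position $j$. We say that the move {\em touches} this card. An {\em insertion shuffle} is given by a probability measure $\mu$ on $\{1,\ldots,n\}^2$, from which the moves are drawn independently. The main result is that the best possible number of steps is $2n$.

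\begin{theorem}\label{tmain}
\begin{itemize}
\item[(a)] There are insertion shuffles $\mu_n$ with cutoff at $2n$. That is, $d_{\mu_n}(cn)\to0$ for every $c>2$, and $d_{\mu_n}(cn)\to1$ for every $c<2$.
\item[(b)] For every $c<2$ there is a $\delta>0$ such that, for all large $n$, every insertion shuffle $\mu$ of $n$ cards satisfies $d_\mu(cn)\geq\delta$.
\end{itemize}
\end{theorem}

Here
\[d_\mu(t)=d(t):=\|\Pro(X_{\lfloor t\rfloor}\in\cdot)-\pi\|_{TV},\]
where $X_t\in\SG_n$ sends the starting position of each card to its position after $t$ moves, $\pi$ is the uniform distribution, and $\|\nu-\pi\|_{TV}=\max_A|\nu(A)-\pi(A)|$. The function $d$ is non-increasing, and $\taum:=\min\{t:d(t)\leq\frac14\}$.

A shuffler who may change the rule from step to step needs only $n-1$ moves: at step $k$, put the top card in a uniformly chosen one of the bottom $k+1$ positions. Lemma \ref{lunt} below shows that $(1-o(1))n$ moves are needed in any case. So using the same rule at every step costs exactly a factor $2$.

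The shuffles in (a) make the untouched cards drift towards positions from which they are likely to be removed. Our second result shows that such a drift is necessary.

\begin{theorem}\label{tbal}
Suppose that the two marginals of $\mu$ are equal. Then, for $0<c<\frac12$,
\[d_\mu(cn\log n)\geq1-2c-o(1),\]
uniformly in $\mu$. In particular $\taum\geq(\frac38-o(1))n\log n$.
\end{theorem}

This covers all reversible insertion shuffles, since for these $\mu$ can be replaced by its symmetrization without changing the walk.

The number $\delta$ in Theorem \ref{tmain}(b) depends on $c$, and we do not know whether it can be taken close to $1$. With the particular threshold $\frac14$, we therefore show only that the smallest $\taum$ lies between $(1-o(1))n$ and $(2+o(1))n$.

Several ideas are borrowed. The bookmark in Lemma \ref{lbook} goes back to the strong stationary times of \cite{AD} and \cite{GL}. Suitable weights in the family of \cite{GL} already give mixing in linear time, although we have not seen this recorded; see the remark after Lemma \ref{lM}. The use of increasing subsequences to detect untouched cards is standard, see e.g.\ \cite{MNP}. Our construction was suggested by the winnowing, or minimizer, rule for sampling strings \cite{SWA}. The lower bound counts touches along a cyclic word, much as Kille et al.\ \cite{Kille} do to bound the density of such sampling rules.

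\section{Proof of the main result}

The proof has the following steps.
\begin{enumerate}
\item Mix top-to-random and random-to-top moves on a nested sequence of sub-decks, so that the deck splits into long belts separated by short buffers.
\item Show with a bookmark that a sub-deck which starts well mixed stays well mixed.
\item Show by coupling that each belt forgets the initial order of its sub-deck in about $2n$ steps. Together with 2, this lets all the belts be treated over the same period of time.
\item For the lower bound, show that for any shuffle that mixes in linear time, the cards that end where they started have been touched at least twice.
\item Show that such a card is touched on average once per $n$ steps.
\end{enumerate}

Two standard estimates, Lemmas \ref{ldrift} and \ref{lnash}, are proved in the appendix. We write whp for ``with probability tending to $1$ as $n\to\infty$''. Let $N_t$ be the number of cards not touched by the first $t$ moves.

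\begin{lemma}\label{lunt}
Uniformly in $\mu$ and $t$, $\Pro(N_t>3\sqrt n)\leq d(t)+o(1)$.
\end{lemma}

\begin{proof}
The untouched cards keep their relative order, so they form an increasing subsequence of $X_t$. Under $\pi$, an increasing subsequence of length $k=\lceil3\sqrt n\rceil$ exists with probability at most $\binom nk/k!\leq(e^2/9)^k$.
\end{proof}

\subsection{A shuffle that mixes in $2n$ steps}

The moves $(m,j)$, $1\leq j\leq m$, are said to have {\em type} $\TR(m)$. The moves $(i,m)$, $1\leq i\leq m$, have type $\RT(m)$. A uniformly chosen move of one of these types is a top-to-random, respectively random-to-top, shuffle of the bottom $m$ cards.

Fix $0<\ep\leq\frac1{10}$ and let $L$ be the least integer with $e^{-L\ep}\leq\ep^2$. Put
\[w=\lfloor n^{1/4}\rfloor,\qquad n_k=\lfloor ne^{-k\ep}\rfloor,\qquad m_k=n_k-w\qquad(0\leq k\leq L),\]
and $n_{L+1}=m_{L+1}=0$. Let $g(h)=4\sqrt{n/h}$ for $h\leq m_L$, and $g(h)=0$ for $h>m_L$. Give each individual move a weight according to its type:
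\begin{itemize}
\item weight $\ep$ for type $\TR(n_0)$, and weight $1$ for each type $\TR(n_k)$, $1\leq k\leq L$;
\item weight $1$ for each type $\RT(m_k)$, $0\leq k\leq L$;
\item an additional weight $g(m)-g(m+1)$ for each type $\RT(m)$, $m\leq m_L$.
\end{itemize}
The shuffle chooses a type, and a move of that type, with probability proportional to the weight. The total weight is
\[W=\ep n+\sum_{k=1}^Ln_k+\sum_{k=0}^Lm_k+\sum_{m=1}^{m_L}g(m).\]
The last sum is at most $8\sqrt{nm_L}\leq8\ep n$. Summing the geometric series gives, for large $n$,
\begin{equation}\label{eW}
(2-2\ep)n\leq\ep W\leq(2+10\ep^2)n.
\end{equation}

\begin{proposition}\label{pup}
For this shuffle, $d((2+6\ep)n)\to0$ and $\liminf_nd((2-8\ep)n)\geq1-2\ep$.
\end{proposition}

Theorem \ref{tmain}(a) follows on letting $\ep=\ep_n$ tend to $0$ sufficiently slowly. In the rest of this subsection $\ep$ is fixed and $n$ is large. The symbols $\kappa,\kappa'$ stand for positive constants that depend only on $\ep$, and
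\[T:=\lceil(1+2\ep)\ep W\rceil\leq(2+6\ep)n.\]

Let $\alpha(h)$ be the sum over $m\geq h$ of the weight of one move of type $\TR(m)$. Define $\beta(h)$ in the same way for the types $\RT(m)$. Call $(m_k,n_k]$ the $k$th {\em buffer} and $(n_{k+1},m_k]$ the $k$th {\em belt}. Then
\begin{equation}\label{eab}
(\alpha(h),\beta(h))=\left\{\begin{array}{ll}
(k+\ep,\;k), & h\mbox{ in the $k$th buffer},\\
(k+\ep,\;k+1+g(h)), & h\mbox{ in the $k$th belt}.
\end{array}\right.
\end{equation}
In one step, a card in position $h$ is left untouched and
\begin{equation}\label{ecard}
\mbox{shifted up with probability }\frac{h\alpha(h+1)}W,\quad\mbox{or down with probability }\frac{(h-1)\beta(h)}W.
\end{equation}
So cards drift down in the belts and up in the buffers. The two flows meet at the positions $n_k$, where the cards are removed.

\begin{lemma}\label{lbook}
Let $1\leq k\leq L$ and start with the bottom $n_k$ cards in uniformly random order. Then the law of the deck at time $T$ changes by $o(1)$ in total variation if the bottom $m_k$ cards are uniformly reshuffled.
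\end{lemma}

\begin{proof}
Place a bookmark above the bottom $n_k$ cards, and let $B_t$ be the number of cards below it at time $t$. When $B_t=B$, update it as follows.
\begin{itemize}
\item A move of type $\TR(m)$ or $\RT(m)$ with $m\leq B$ takes place below the bookmark.
\item A move $(m,j)$ of type $\TR(m)$ with $m>B$ puts its card below the bookmark if and only if $j\leq B+1$.
\item A move $(i,m)$ of type $\RT(m)$ with $m>B$ puts its card above the bookmark.
\end{itemize}
Given the history of the part of the deck above the bookmark, the order of the cards below it is uniform. This follows by induction. In the first case the lower cards undergo an independent permutation of their positions. In the second case, if a card enters, it is equally likely to enter any of the $B+1$ slots. In the third case the identity of the chosen card is independent of the order of the lower cards, and deleting a specified card from a uniform order leaves a uniform order.

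The change in law is therefore at most $\Pro(B_T<m_k)$. The chain $B_t$ goes up by one with probability $(B+1)\alpha(B+1)/W$ and down by one with probability $B\beta(B+1)/W$. By (\ref{eab}), its mean step is at least $\ep B/W\geq\kappa$ when $m_k\leq B<n_k$. Lemma \ref{ldrift}, applied to $-B_t$, gives $\Pro(B_T<m_k)\leq Te^{-\kappa w}\to0$.
\end{proof}

Next we couple two decks. At each step both use the same type. For a type $\TR(m)$ they make the same move. For a type $\RT(m)$ they pick the same card with the largest possible probability. We say that the decks {\em agree above} $h$ if every position greater than $h$ holds the same card in both.

\begin{lemma}\label{lM}
If the decks agree above $M_0$ at time $0$, then they agree above $M_t$ at time $t$, where $M_t$ is a Markov chain that goes from $M$ up by one with probability $M\alpha(M+1)/W$, goes down by one with probability $M\beta(M)/W$, and otherwise stays put.
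\end{lemma}

\begin{proof}
Suppose that the decks agree above $M$. After a move $(m,j)$ of type $\TR(m)$ with $j\leq M<m$, they agree above $M+1$. For a type $\RT(m)$ with $m\geq M$, the bottom $m$ cards form the same set in both decks, so the same card is picked. If it is among the bottom $M$ cards, the decks afterwards agree above $M-1$. In all other cases they still agree above $M$.
\end{proof}

\noindent{\bf Remark.} Suppose that only random-to-top types are used, with arbitrary weights. Then $W=\sum_h\beta(h)$, the chain $M_t$ never increases, and its mean time from $n$ to $0$ is $W\sum_h1/(h\beta(h))$. By the Cauchy--Schwarz inequality this is at least $(\sum_{h\leq n}h^{-1/2})^2\sim4n$, with equality for $\beta(h)=h^{-1/2}$. These shuffles are the time reversals of those in \cite{GL}. In this coupling the parts of the deck are matched one after another. The top-to-random types are there to let them be matched simultaneously.

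\medskip

The chain $M_t$ is held up by the buffers, so we need another argument to get past them. Put $s=\lfloor n^{1/3}\rfloor$.

\begin{lemma}\label{lcross}
Let $0\leq k\leq L$. If the decks agree above $n_k+w$, then whp they agree above $m_k-w$ after $s$ more steps. This holds uniformly in the two decks.
\end{lemma}

\begin{proof}
Let $J$ be the set of positions within distance $3s$ of $n_k$. By Lemma \ref{lM}, the decks agree above $n_k+w+s$ throughout the $s$ steps. Call a step {\em regular} if one of the following holds.
\begin{itemize}
\item Its type is $\TR(m)$ or $\RT(m)$ with $m$ below $J$.
\item Its type is $\TR(n_l)$ with $l\leq k$, and the card is reinserted outside $J$.
\item Its type is $\RT(m_l)$ with $l\leq k$, the same card is picked in both decks, and this card lies outside $J$ in both.
\end{itemize}
A step is irregular with probability $O(s/n)$. Indeed, for $l\leq k$ the sets of bottom $m_l$ cards in the two decks differ in $O(s)$ cards, and $|J|=O(s)$. The only types not listed are $\RT(m)$ with $m\in J$ and $m<m_L$. These occur only for $k=L$, and their moves have total weight $O(s)$. Since $s^2/n\to0$, whp all $s$ steps are regular.

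Call a card of the first deck {\em old} if it started the $s$ steps in a position at most $n_k+w$ and has not been touched since. We claim that after $r$ regular steps, every position above $n_k-3s+r$ holds either an old card in the first deck or the same card in both decks. This is clear for $r=0$. In a regular step, the untouched cards in and above $J$ are shifted in the same way in both decks, each by at most one position. The touched card either lands below $J$ in both decks, or is the same card in both and lands in the same position. The claim follows by induction. It remains to show that whp no old card is above $m_k-w$ after $s$ steps.

Let $\psi$ be the continuous function with $\psi(m_k)=0$ whose slope is $-1$ on $[m_k,n_k]$ and $+1$ elsewhere. Then
\[\psi(h)\leq0\ \mbox{ for }h\leq n_k+w,\qquad\psi(h)\geq-w\ \mbox{ for }h\geq m_k-w.\]
For a card in position $h\in J$, let $\Delta$ be the change of $\psi$ in one step, with $\Delta=0$ if the card is touched. By (\ref{eab}) and (\ref{ecard}), $\E\Delta\leq-\kappa$ for $h\neq n_k$. At $h=m_k$ this holds because a shift in either direction lowers $\psi$. At $h=n_k$ the card is touched with probability at least $\ep n_k/W\geq\kappa$. In both cases, with $\theta=\kappa/2$,
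\[\E\big[e^{\theta\Delta};\mbox{ the card is not touched}\big]\leq1-\kappa'.\]
An old card that ends above $m_k-w$ must start in $[m_k-w-s,\,n_k+w]$, and a card starting there stays in $J$ while it is untouched. Each of these $O(s)$ cards is therefore old and above $m_k-w$ at the end with probability at most $e^{\theta w}(1-\kappa')^s$. Since $w=o(s)$, a union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lbelt}
Let $0\leq k\leq L$. If the decks agree above $n_k$ at time $0$, then whp they agree above $m_{k+1}$ at time $T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lcross}, whp the decks agree above $m_k-w$ at time $s$. From then on use Lemma \ref{lM}, with the chain started at $m_k-w$. For $n_{k+1}<M<m_k$, its mean step is
\begin{equation}\label{edrift}
-\frac{M(1-\ep+g(M))}W.
\end{equation}
By Lemma \ref{ldrift}, whp it does not reach $m_k$ within $T$ steps. Put $T_1=T-2s$.

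Suppose first that $k<L$. In the range just given, (\ref{edrift}) is at most $-(1-\ep)n_{k+1}/W$. Over $T_1$ steps this adds up to a descent of at least
\[(1-\ep)(1+2\ep)\ep\,n_{k+1}-o(n).\]
The distance to be covered is at most $(e^\ep-1)n_{k+1}+O(1)$, and $(1-\ep)(1+2\ep)\ep>e^\ep-1$. The martingale part of the stopped chain has variance $O(n)$. By Chebyshev's inequality, whp the chain reaches $n_{k+1}+w$ within $T_1$ steps. At that time apply Lemma \ref{lcross} with $k+1$. Whp the decks then agree above $m_{k+1}-w$ at a stopping time that is at most $T$. Restart the chain of Lemma \ref{lM} from this value. By Lemma \ref{ldrift}, whp it stays below $m_{k+1}$ up to time $T$.

Now let $k=L$. For $0<M<m_L$, concavity and (\ref{edrift}) show that the mean step of $\sqrt M$ is at most $-2\sqrt n/W$. Over $T_1$ steps this adds up to a descent of at least $(2-o(1))\ep\sqrt n$, while $\sqrt M$ starts below $\ep\sqrt n$. The squared step of $\sqrt M$ is at most $1/M$, so its mean is at most $(\alpha(M+1)+\beta(M))/W=O(n^{-1/2})$. The martingale part of the stopped process $\sqrt M$ thus has variance $O(\sqrt n)$. By Chebyshev's inequality, whp the chain is absorbed at $0=m_{L+1}$ within $T_1$ steps.
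\end{proof}

\noindent{\em Proof of Proposition \ref{pup}.}
Let $\nu$ be the law of the deck at time $T$. Let $\nu_k$ be the same law when the bottom $n_k$ cards are uniformly shuffled before the start. For $1\leq k\leq L+1$, let $U_k$ be the operation on laws that uniformly reshuffles the bottom $m_k$ cards, so that $U_{L+1}$ is the identity. Let $U_0$ reshuffle the whole deck. These operations do not increase total variation distances, and $U_kU_{k+1}=U_{k+1}U_k=U_k$.

Write $\approx$ for equality up to $o(1)$ in total variation. For $0\leq k\leq L$,
\[\nu_k\approx U_k\nu_k\qquad\mbox{and}\qquad U_{k+1}\nu\approx U_{k+1}\nu_k.\]
The first relation is Lemma \ref{lbook} for $k\geq1$ and is trivial for $k=0$. The second follows from Lemma \ref{lbelt}. Hence
\[U_{k+1}\nu\approx U_{k+1}\nu_k\approx U_{k+1}U_k\nu_k=U_kU_{k+1}\nu_k\approx U_kU_{k+1}\nu=U_k\nu.\]
Since $L$ is fixed, we get $\nu=U_{L+1}\nu\approx U_0\nu=\pi$. This proves the first statement.

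For the second, let $t=\lfloor(1-3\ep)\ep W\rfloor$. By (\ref{eW}), $t\geq(2-8\ep)n$. Consider a card that starts between $(1-2\ep^2)n$ and $(1-\ep^2)n$. While it is in belt $0$, each step touches it with probability $1/W$, shifts it down with probability at most $n/W$, and shifts it up with probability at most $\ep n/W$. So in $t$ steps it is whp shifted down at most $(1-3\ep)\ep n+o(n)$ times and up at most $(1-3\ep)\ep^2n+o(n)$ times, before it is touched or leaves the belt. As $1-2\ep^2-e^{-\ep}>(1-3\ep)\ep$, this is not enough to leave the belt. The card is therefore touched with probability at most $t/W+o(1)\leq\ep+o(1)$.

By Markov's inequality, at least half of these cards are untouched with probability at least $1-2\ep-o(1)$. Lemma \ref{lunt} gives $d(t)\geq1-2\ep-o(1)$.
\hfill$\Box$

\subsection{No shuffle is faster}

Suppose that Theorem \ref{tmain}(b) fails. Then there are $c\in(1,2)$ and insertion shuffles $\mu$, along some sequence $n\to\infty$, such that
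\begin{equation}\label{eass}
d(t)\to0,\qquad t:=\lfloor cn\rfloor.
\end{equation}
All limits in this subsection are taken along that sequence.

Let $a$ and $b$ be the two marginals of $\mu$. Let $Q(x,y)$ be the probability that a card in position $x$ is not touched by the next move and is in position $y$ after it. The matrix $Q$ is tridiagonal, with row sums $1-a(x)$ and column sums $1-b(y)$. Put
\[G(x):=\sum_{r=0}^nQ^r(x,x).\]
A card that merely diffuses near $x$ would make $G(x)$ of order $\sqrt n$. The next lemma shows that (\ref{eass}) rules this out for most $x$.

\begin{lemma}\label{lgreen}
For every $\eta>0$, there are only $o(n)$ positions $x$ with $G(x)>\eta\sqrt n$.
\end{lemma}

\begin{proof}
Fix $0<\gamma<\frac1{10}$. The number
\[c_x:=Q(x,x+1)+Q(x+1,x)\]
is the probability of a move $(i,j)$ with $\min(i,j)\leq x<\max(i,j)$. Only such a move changes the set of the bottom $x$ cards, and it replaces one member of that set. Hence
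\[tc_x\geq\E\,\#\{y\leq x:X_t(y)>x\}\geq\frac{x(n-x)}n-nd(t).\]
For large $n$ this gives $c_x\geq\gamma/4$ whenever $\gamma n-1\leq x\leq(1-\gamma)n$.

Let $R$ be the restriction of $Q$ to the interval $I=[\gamma n,(1-\gamma)n]$, and let $H_u=e^{u(R-\Id)}$. Take $f$ on $I$ and extend it by zero. Since $Q$ has row and column sums at most $1$,
\[\langle f,(\Id-R)f\rangle\geq\frac12\sum_{x,y}Q(x,y)(f(x)-f(y))^2\geq\frac\gamma8\sum_x(f(x+1)-f(x))^2.\]
By Lemma \ref{lnash}, with $C=4/\sqrt\gamma$,
\begin{equation}\label{eheat}
H_u(x,y)\leq Cu^{-1/2}\qquad(u>0,\ x,y\in I).
\end{equation}

Let $S(x)=\sum_yH_{4n}(x,y)$. This is at most the probability that card $x$ is untouched after a Poisson$(4n)$ number of moves. That number exceeds $t$ whp, so Lemma \ref{lunt} and (\ref{eass}) give
\[\sum_{x\in I}S(x)\leq\E N_t+o(n)=o(n).\]
Thus there are numbers $s_n\to0$ such that $S(x)\leq s_n$ for all but $o(n)$ positions $x\in I$. For such an $x$ put $h(u)=\sqrt n\,H_{un}(x,x)$. By (\ref{eheat}) and $H_{5n}=H_{4n}H_n$,
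\[h(u)\leq Cu^{-1/2}\qquad\mbox{and}\qquad h(5)\leq Cs_n.\]

The function $h$ is log-convex. Indeed, a closed walk on an interval crosses each edge equally often in the two directions. So the diagonal entries of the powers of $R$ do not change if $R$ is replaced by the symmetric matrix with entries $\sqrt{R(x,y)R(y,x)}$. By the spectral theorem, $h$ is a positive combination of exponentials.

For $0<u\leq1$, put $\theta=u/(10-u)$ and interpolate between $u/2$ and $5$. This gives
\[h(u)\leq\min\Big\{Cu^{-1/2},\ \big(C\sqrt{2/u}\big)^{1-\theta}(Cs_n)^\theta\Big\}.\]
By dominated convergence $\int_0^1h(u)\,du\to0$, uniformly in the $x$ under consideration. We have $\int_0^ne^{-u}u^r/r!\,du\geq\frac12$ for $r\leq\gamma n$ and large $n$. Therefore
\[\sum_{r\leq\gamma n}R^r(x,x)\leq2\int_0^nH_u(x,x)\,du=o(\sqrt n).\]

If in addition $2\gamma n\leq x\leq(1-2\gamma)n$, then $Q^r(x,x)=R^r(x,x)$ for $r\leq\gamma n$. Divide the times $0,\ldots,n$ into at most $1/\gamma+2$ intervals of length at most $\gamma n$. Apply the Markov property at the first visit to $x$ in each of them. This gives $G(x)=o(\sqrt n)$. We have excluded at most $4\gamma n+o(n)$ positions, and $\gamma$ is arbitrary.
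\end{proof}

Fix $\ep>0$ with $c+2\ep<2$ and put $\ell=\lfloor\ep n\rfloor$. For $\ell\leq u<2\ell$, consider a sequence of $T=t+u$ independent moves. A {\em loop} is a card that ends in the position where it started.

A cyclic rotation of the sequence of moves does not change its distribution, and replaces its product by a conjugate. The loops of the original sequence correspond bijectively to those of the rotated one, and corresponding loops are touched by the same moves.

\begin{lemma}\label{lloop}
One can choose $u=u(n)\in[\ell,2\ell)$ so that whp every loop is touched at least twice.
\end{lemma}

\begin{proof}
Let $A_u$ be the event that some loop is touched at most once by the first $u$ moves and not at all by the last $t$. Every move is brought among the first $\ell$ by one of $\lceil T/\ell\rceil=O(1)$ fixed rotations. It therefore suffices to prove that $\ell^{-1}\sum_u\Pro(A_u)\to0$.

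Let $Y$ be the product of the last $t$ moves. Let $V$ be the set of positions, just before those moves, of the cards that they do not touch. The pair $(Y,V)$ is independent of the first $u$ moves, and its law does not depend on $u$. A loop that is in position $x$ at time $u$ must have started in position $Y(x)$.

Fix $\eta>0$ and let $E=\{x:G(x)>\eta\sqrt n\}$. Condition on the first $u$ moves and compare $Y$ with a uniform permutation. This shows that some loop is in $E$ at time $u$ with probability at most $|E|/n+d(t)$. By Lemma \ref{lgreen} this is $o(1)$. Also $|V|\leq3\sqrt n$ whp, by Lemma \ref{lunt}.

Let $p_u(y,x)$ be the probability that the card starting at $y$ is at $x$ after $u$ moves and has been touched at most once. Count separately its visits to $x$ before the first touch and its visits between the first and second touches. Since $2\ell\leq n$, the Markov property at the first visit of each kind gives
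\[\sum_{u<2\ell}p_u(y,x)\leq2G(x).\]
Consequently
\begin{align*}
\frac1\ell\sum_{u=\ell}^{2\ell-1}\Pro(A_u)
&\leq o(1)+\frac1\ell\,\E\Big[\sum_{x\in V\setminus E}\ \sum_{u<2\ell}p_u(Y(x),x);\ |V|\leq3\sqrt n\Big]\\
&\leq o(1)+\frac{3\sqrt n\cdot2\eta\sqrt n}\ell=\frac{6\eta}\ep+o(1).
\end{align*}
As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\noindent{\em Proof of Theorem \ref{tmain}(b).}
Choose $u$ as in Lemma \ref{lloop}. Let $F$ be the number of loops, and fix a large constant $K$. The number of fixed points of a uniform permutation has mean $1$ and second moment $2$. Hence
\begin{equation}\label{eF}
\E[F;F\leq K]\geq1-\frac2K-Kd(t).
\end{equation}

Split the $T$ moves into $O(1)$ blocks of at most $\ell$ consecutive moves. For a block $D$, put
\[Z_D=\sum_{\rm loops}\min\{2,\mbox{ number of times the loop is touched in }D\}.\]
Rotate the sequence so that $D$ comes first, and condition on the moves in $D$. Then $Z_D{\bf 1}_{\{F\leq K\}}$ is a function of the product of the remaining moves, with values in $[0,2K]$. There are at least $t$ remaining moves, so their product is within $d(t)$ of uniform. If it were exactly uniform, each card would be a loop with probability $1/n$. The moves in $D$ make $|D|$ touches in all, so
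\[\E[Z_D;F\leq K]\leq\frac{|D|}n+2Kd(t).\]

If every loop is touched at least twice, then $\sum_DZ_D\geq2F$. Summing over the blocks and using Lemma \ref{lloop} and (\ref{eass}), we get
\[2\E[F;F\leq K]\leq\frac Tn+o(1)\leq c+2\ep+o(1).\]
Together with (\ref{eF}) this gives $2-4/K\leq c+2\ep$, which is false for large $K$. This contradiction completes the proof of the main theorem.
\hfill$\Box$

\section{Proof of Theorem \ref{tbal}}

We keep the notation $Q$, $a$ and $b$, and now assume that $a=b$. Let $t=\lfloor cn\log n\rfloor$ and $t'=t+n$. Make the moves at the times of a Poisson process of rate $1$. Whp at least $t$ moves have been made by time $t'$. By Lemma \ref{lunt}, it suffices to show that with probability at least $1-2c-o(1)$, more than $3\sqrt n$ cards are untouched at time $t'$.

Let $\xi$ be the continuous-time chain that jumps from $y$ to $z\neq y$ at rate $Q(y,z)$. Until it is touched, a card moves as $\xi$ killed at rate $a(\xi)$. The total rate out of $y$ for $\xi$ is $1-a(y)-Q(y,y)$, and the total rate into $y$ is $1-b(y)-Q(y,y)$. These are equal, so the uniform distribution is stationary for $\xi$. With $A(u)=\int_0^ua(\xi_v)\,dv$, it follows that
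\begin{equation}\label{eA}
\sum_x\E_x[A(t')]=t'\sum_ya(y)=t'.
\end{equation}

Fix $0<\lambda<\frac12$ and $0<\eta<1$. For the card starting at $x$, let $A_x(u)$ be the integral of $a$ along its path up to time $u$. Let $Z_x$ be the process
\[e^{A_x(u)}\,{\bf 1}_{\{\mbox{\scriptsize card $x$ is untouched at time $u$}\}},\]
frozen if and when it reaches $n^\lambda$. Each $Z_x$ is a martingale of finite variation, with mean $1$ and values in $[0,n^\lambda]$. It jumps only when card $x$ is touched, and no two cards are touched simultaneously. The variables $Z_x(t')$ are therefore uncorrelated. Their sum has mean $n$ and variance at most $n^{1+\lambda}$, so whp it exceeds $(1-\eta/2)n$.

Let $Z^*$ be the part of this sum that comes from frozen processes. The factor $e^{A_x}$ exactly cancels the killing. So, by Markov's inequality and (\ref{eA}),
\[\E Z^*=\sum_x\Pro_x\big(A(t')\geq\lambda\log n\big)\leq\frac{t'}{\lambda\log n}=\Big(\frac c\lambda+o(1)\Big)n.\]
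Hence $Z^*\leq(1-\eta)n$ with probability at least $1-c/(\lambda(1-\eta))-o(1)$.

When both events occur, the cards that are untouched at time $t'$ contribute at least $\eta n/2$ to the sum, and each contributes at most $n^\lambda$. There are then at least $\eta n^{1-\lambda}/2>3\sqrt n$ of them. All the error terms are uniform in $\mu$. Letting $\lambda\uparrow\frac12$ and $\eta\downarrow0$ proves the theorem.
\hfill$\Box$

\section{Appendix}

We include proofs of the two standard estimates used above. The second is Nash's argument \cite{Nash}, in one dimension.

\begin{lemma}\label{ldrift}
Let $Y_0,Y_1,\ldots$ be an adapted integer-valued process with steps in $\{-1,0,1\}$. Let $h$ and $v\geq1$ be integers, and let $0<\kappa\leq1$. Suppose that $Y_0\leq h$, and that the conditional mean step is at most $-\kappa$ whenever $h\leq Y_r<h+v$. Then
\[\Pro\Big(\max_{r\leq T}Y_r\geq h+v\Big)\leq Te^{-\kappa v}.\]
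\end{lemma}

\begin{proof}
Since $e^y\leq1+y+y^2$ for $|y|\leq1$, the process $e^{\kappa Y_r}$ is a supermartingale as long as $h\leq Y_r<h+v$. So from any time at which $Y_r=h$, the probability of reaching $h+v$ before $h-1$ is at most $e^{-\kappa v}$. Sum over $r<T$.
\end{proof}

\begin{lemma}\label{lnash}
Let $R$ be a nonnegative matrix, indexed by a finite interval of integers, whose row and column sums are at most $1$. Suppose that for some $\kappa>0$ and all real $f$, extended by zero outside the interval,
\[\langle f,(\Id-R)f\rangle\geq\kappa\|\nabla f\|_2^2,\qquad\nabla f(x):=f(x+1)-f(x).\]
Then every entry of $H_u=e^{u(R-\Id)}$ is at most $(\kappa u/2)^{-1/2}$.
\end{lemma}

\begin{proof}
The inequalities $\|f\|_\infty^2\leq2\|f\|_2\|\nabla f\|_2$ and $\|f\|_2^2\leq\|f\|_1\|f\|_\infty$ give
\[\|f\|_2^6\leq4\|f\|_1^4\|\nabla f\|_2^2.\]
Let $f_u$ be a fixed row or column of $H_u$, so that $\|f_u\|_1\leq1$, and put $\phi(u)=\|f_u\|_2^2$. Then
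\[\phi'(u)=-2\langle f_u,(\Id-R)f_u\rangle\leq-\frac\kappa2\phi(u)^3,\]
and hence $\phi(u)\leq(\kappa u)^{-1/2}$. Now apply the Cauchy--Schwarz inequality to $H_u=H_{u/2}H_{u/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D. Aldous and P. Diaconis, Shuffling cards and stopping times, {\em Amer. Math. Monthly} {\bf 93} (1986), 333--348.

\bibitem{BN} M. Bernstein and E. Nestoridi, Cutoff for random to random card shuffle, {\em Ann. Probab.} {\bf 47} (2019), 3303--3320.

\bibitem{Goel} S. Goel, Analysis of top to bottom-$k$ shuffles, {\em Ann. Appl. Probab.} {\bf 16} (2006), 30--55.

\bibitem{GL} D. Grinberg and N. Lafreni\`ere, The one-sided cycle shuffles in the symmetric group algebra, {\em Algebraic Combinatorics} {\bf 7} (2024), 275--326.

\bibitem{J06} J. Jonasson, Biased random-to-top shuffling, {\em Ann. Appl. Probab.} {\bf 16} (2006); arXiv:math/0607124.

\bibitem{J15} J. Jonasson, Card-cyclic-to-random shuffling with relabeling, arXiv:1501.05485.

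\bibitem{Kille} B. Kille, R. Groot Koerkamp, D. McAdams, A. Liu and T. Treangen, A near-tight lower bound on the density of forward sampling schemes, {\em Bioinformatics} {\bf 41} (2025), btae736.

\bibitem{MNP} B. Morris, W. Ning and Y. Peres, Mixing time of the card-cyclic-to-random shuffle, {\em Ann. Appl. Probab.} {\bf 24} (2014); arXiv:1207.3406.

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, {\em Amer. J. Math.} {\bf 80} (1958), 931--954.

\bibitem{Pinsky} R. Pinsky, Probabilistic and combinatorial aspects of the card-cyclic to random insertion shuffle, {\em Random Structures Algorithms} {\bf 46} (2015); arXiv:1105.3618.

\bibitem{SWA} S. Schleimer, D. Wilkerson and A. Aiken, Winnowing: local algorithms for document fingerprinting, {\em Proc. ACM SIGMOD} (2003), 76--85.

\bibitem{Subag} E. Subag, A lower bound for the mixing time of the random-to-random insertions shuffle, {\em Electron. J. Probab.} {\bf 18} (2013); arXiv:1112.5847.

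\end{thebibliography}

\end{document}
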